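\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\open#1{#1^{o}}
\def\close#1{\overline{#1}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}

\begin{document}

\title[Random walks with finite variance in a cone]{The invariance principle for random walks with finite variance in a convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a centered random walk with finite variance conditioned to stay in a convex cone of $\RR^d$, and find the optimal condition on the length of its steps for convergence to the Brownian meander. Let $p$ be the exponent of the cone. If $p<2$, no further condition is needed. If $p>2$, it suffices that the steps be in weak $L^p$. If $p=2$, it suffices that the tail of their second moment be $o(1/\log r)$. For planar cones, and for smooth cones in any dimension, we also prove with no further moment assumption that convergence holds if and only if the tail of the exit time is regularly varying with index $p/2$.
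\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This paper is about the conditions under which a random walk conditioned to stay in a convex cone converges to the Brownian meander, when its steps are only known to have a finite variance.

Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ vectors of $\RR^d$, $d\geq2$, with mean zero and identity covariance matrix. Let $C\neq\RR^d$ be a convex cone with non-empty interior $\open C$, and let $\delta(x)=\dist(x,\RR^d\setminus C)$. We fix $x_0\in\close C$ and put
$$S_n=x_0+\xi_1+\cdots+\xi_n,\qquad T=\inf\{n\geq1:S_n\notin C\},\qquad a_n=\PP(T>n).$$
We always suppose that the walk is able to get deep inside the cone:
\begin{equation}\label{access}
\text{for every $R>0$ there is $k$ such that }\PP(T>k,\ \delta(S_k)>R)>0.
\end{equation}
Let $Q_n$ be the law, given $T>n$, of the polygonal path which takes the value $S_k/\sqrt n$ at time $k/n$. It is a probability measure on the space $\C_1$ of continuous paths $[0,1]\to\RR^d$. We ask when it converges weakly to the law $M$ of the Brownian meander of $C$, which is described in Section~\ref{meander}. Condition~\eqref{access} is clearly necessary for this.

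Up to a factor, there is a unique positive harmonic function $u$ on $\open C$ which vanishes on $\partial C$. It is homogeneous, and its degree $p\geq1$ is called the \emph{exponent} of $C$. A planar cone of angle $\beta$ has $p=\pi/\beta$. We say that $(a_n)$ is \emph{regularly varying with index $\alpha$} if $a_{[nt]}/a_n\to t^{-\alpha}$ for all $t>0$, and \emph{dominatedly varying} if $a_{[nt]}/a_n$ is bounded in $n$ for each $t>0$.

On the half-line, Bolthausen~\cite{Bol76} showed that a finite variance is enough. In the plane and for bounded steps, Shimura~\cite{Shi91} proved $Q_n\Rightarrow M$ under a structural condition on the step law, and Garbit~\cite[Theorem~1.2]{Gar11} then proved that $Q_n\Rightarrow M$ if and only if $(a_n)$ is dominatedly varying. The works of Denisov and Wachtel~\cite{DW15,DW19} and of Duraj and Wachtel~\cite{DuW20} give $Q_n\Rightarrow M$ and $a_n\sim cn^{-p/2}$ in every convex cone, provided that
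$$\EE|\xi|^{2+\varepsilon}<\infty\ \text{ for some $\varepsilon>0$ if }p\leq2,\qquad \EE|\xi|^p<\infty\ \text{ if }p>2.$$
For cones in which $u(x)$ is comparable to $|x|^{p-1}\delta(x)$, Denisov and Wachtel~\cite{DW24} obtained the asymptotics of $a_n$ and the limit law of the endpoint with the first condition relaxed to $\EE|\xi|^2\log(1+|\xi|)<\infty$. Examples in~\cite{DW15,DW24} show that, for $p\geq 2$, these assumptions are close to optimal for the relation $a_n\sim cn^{-p/2}$. In~\cite{DW24} there is also a particular family of walks in a quadrant for which $na_n$ is slowly varying and may be unbounded.

The proofs of these limit theorems go through the convergence of $\EE(u(S_n);T>n)$ to a positive harmonic function. We do not use such a function, and this lets us go below the moment conditions just listed. Put $\omega(r)=\EE(|\xi|^2;|\xi|>r)$.

\begin{theo}\label{thmA}
In each of the following cases, $Q_n\Rightarrow M$ and $(a_n)$ is regularly varying with index $p/2$:
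\begin{enumerate}
\item[(i)] $p<2$;
\item[(ii)] $p=2$ and $\omega(r)=o(1/\log r)$;
\item[(iii)] $p>2$ and $\PP(|\xi|>r)=O(r^{-p})$.
\end{enumerate}
\end{theo}

Part (i) is the exact analogue of Bolthausen's theorem. The conditions in (ii) and (iii) are strictly weaker than $\EE|\xi|^2\log(1+|\xi|)<\infty$ and $\EE|\xi|^p<\infty$ respectively, and Proposition~\ref{sharp} below shows that they are sharp in every cone.

We turn to necessary and sufficient conditions. Call $C$ \emph{round} if there is $\rho_0\in(0,1/4]$ with the following property: for all $x\in\close C$ and $0<R\leq\rho_0|x|$, there is an open ball $U\subset C$ of radius $R$ such that
$$x\in\close U\quad\text{and}\quad\dist(x,\partial U)=\min(\delta(x),R).$$
This is an interior ball condition away from the vertex. Every planar convex cone is round, and so is every convex cone whose boundary is $C^2$ outside the origin.

\begin{theo}\label{thmB}
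The sequence $(a_n)$ is always dominatedly varying. Consider the statements
\begin{enumerate}
\item[(a)] $Q_n\Rightarrow M$;
\item[(b)] $(Q_n)$ is tight;
\item[(c)] $(a_n)$ is regularly varying with index $p/2$;
\item[(d)] $\PP(\max_{i\leq n}|\xi_i|>\sqrt n\mid T>n)\to0$.
\end{enumerate}
In every convex cone, {\rm(a)} and {\rm(b)} are equivalent and imply {\rm(c)} and {\rm(d)}. If $C$ is round, in particular if $d=2$, all four are equivalent.
\end{theo}

Thus Garbit's criterion, in its regular variation form, holds for all walks with finite variance and extends to higher dimensions. Dominated variation turns out to be automatic, and for unbounded steps it does not imply convergence. Condition (d) is taken from~\cite[Section~3.1]{Gar11}, where it is given as a sufficient condition for tightness in the plane.

Under a moment assumption of order lower than $p$, the criterion can be read off the step law. Let
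$$L(r)=1+\EE\big(|\xi|^{p-1}\delta(\xi);\,|\xi|\leq r\big).$$

\begin{theo}\label{thmC}
Let $C$ be round with $p>2$, and suppose that $\EE|\xi|^q<\infty$ for some $q$ with $q>2$ and $q\geq p-1$. Then $Q_n\Rightarrow M$ if and only if $L$ is slowly varying. In that case the ratio of $a_n$ to $n^{-p/2}L(\sqrt n)$ stays between two positive constants.
\end{theo}

Unlike the results of~\cite{DW15,DW19,DW24}, ours are confined to convex cones.

\subsection{Examples}
Condition~\eqref{access} holds for every $x_0$ when $\PP(\xi\in\open C)>0$. If $d=2$ and $x_0=0$, it holds as soon as $\PP(\xi\in C\setminus\{0\})>0$, which is the standing assumption of~\cite{Gar11}. Indeed, a walk which cannot enter $\open C$ at once can then go far along a side of $C$ and step inside, and this piece of path can be repeated. A convergent sequence being tight, Theorem~\ref{thmB} shows that $(Q_n)$ has no limit other than $M$ in that setting. This answers a question raised in~\cite[Section~1.3]{Gar11}.

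\begin{exem}
Take a centered walk with finite variance in the quadrant, whose coordinates have correlation $\varrho\in(0,1)$. Normalizing the covariance turns the quadrant into a cone of angle $\arccos(-\varrho)>\pi/2$, so $p<2$. The invariance principle therefore holds whenever~\eqref{access} does.
\end{exem}

\begin{exem}
Let $C$ be round with $p>2$, and let $\xi$ be rotation invariant with $\PP(|\xi|>r)\sim r^{-p}(\log r)^b$, $b>-1$. Here $\EE u(\xi)=\infty$. By Theorem~\ref{thmC} we still have $Q_n\Rightarrow M$, and $a_n$ is of order $n^{-p/2}(\log n)^{b+1}$.
\end{exem}

\subsection{Cases of non-convergence}
When $p\geq2$, a single long step may be a competitive way of staying in the cone, as observed in~\cite{DW15,DW24}. The next proposition says that this can destroy the invariance principle as soon as the assumptions of Theorem~\ref{thmA} are relaxed.

\begin{prop}\label{sharp}
Let $C$ be any convex cone with $p\geq2$, and let $g(r)\to\infty$ as $r\to\infty$. There is a symmetric step law with identity covariance and $\PP(\xi\in\open C)>0$ for which $(Q_n)$ is not tight, and such that
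$$\omega(r)=O(1/\log r)\ \text{ if }p=2,\qquad \PP(|\xi|>r)=O(g(r)r^{-p})\ \text{ if }p>2.$$
\end{prop}

In particular, a finite variance suffices for the invariance principle in a convex cone if and only if $p<2$. The last example shows that roundness cannot be dropped from Theorem~\ref{thmB}.

\begin{exem}
Let $C=C'\times\RR$, where $C'$ is a planar cone of angle $\pi/5$. Both cones have exponent $5$. Let $\xi'$ be rotation invariant in $\RR^2$, with identity covariance and $\PP(|\xi'|>r)\sim r^{-5}$. Take $x_0=0$ and $\xi=(\xi',\pm c|\xi'|^2)$, with an independent fair sign and $c$ chosen to normalize the variance. The exit time depends only on the planar walk. So (c) holds by Theorem~\ref{thmA}, and $a_n$ is of order $n^{-5/2}\log n$ by Theorem~\ref{thmC}. Inequality~\eqref{first} below, applied to the planar walk, gives $\liminf\PP(|\xi_1'|>n^{1/3}\mid T>n)>0$. Hence (d) fails, and so do (a) and (b).
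\end{exem}

Section~\ref{preparatory} contains the tools. The three theorems and Proposition~\ref{sharp} are proved in Section~\ref{proofs}.

\section{Preparatory material}\label{preparatory}

The letters $c$ and $K$ denote positive constants which may change from line to line. Unless otherwise indicated they depend only on $C$, $x_0$ and the law of $\xi$. We write $f\lesssim g$ for $f\leq Kg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Under $\PP^x$ the walk starts at $x$. We put
$$S_n^*=\max_{k\leq n}|S_k|,\qquad \xi_n^*=\max_{i\leq n}|\xi_i|,\qquad b_n=\PP(T>n,\ \xi_n^*>\sqrt n),$$
so that (d) reads $b_n=o(a_n)$. We fix a unit vector $e\in\open C$, normalize $u$ by $u(e)=1$, and set $u=0$ outside $\open C$.

The function $\delta$ is $1$-Lipschitz, $\delta(x)\leq|x|$, and $\delta(x+y)\geq\delta(x)+\delta(y)$ for $x,y\in\close C$. If $x-y\in\open C$, then $\PP^x(T>n)\geq\PP^y(T>n)$. This applies in particular when $y=re$ and $\delta(x)>r$.

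\subsection{More on the Brownian meander}\label{meander}
Let $X$ be the canonical process, $W^x$ the Wiener measure started at $x$, $\tau$ the exit time from $\open C$, and $h(x,t)=W^x(\tau>t)$. Write the transition density of Brownian motion killed at $\tau$ as $u(x)u(y)H_t(x,y)$. By scaling,
$$H_t(x,y)=t^{-p-d/2}H_1(x/\sqrt t,y/\sqrt t).$$

We quote two facts. First, $\open C$ is the domain above the graph of a Lipschitz function, so by Gyrya and Saloff-Coste~\cite[Chapter~5]{GSC11} the kernel $H_1$ extends to a positive continuous function on $\close C\times\close C$, and
\begin{equation}\label{gauss}
H_1(x,y)\leq K\Big(\int_{|z-x|<1}u(z)^2dz\Big)^{-1}e^{-c|x-y|^2}.
\end{equation}
Second, $H_1(0,y)$ is a constant multiple of $e^{-|y|^2/2}$. This is the leading term of the expansion in~\cite[Lemma~1]{BS97}.

It follows that $\Phi(x)=\int H_1(x,y)u(y)dy$ is positive and continuous on $\close C$, and that
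\begin{equation}\label{surv}
h(x,t)=t^{-p/2}u(x)\Phi(x/\sqrt t).
\end{equation}
Put $\kappa=\Phi(0)$. Since $\kappa u(x)=\lim_{t\to\infty}t^{p/2}h(x,t)$, we have $u(x+y)\geq u(x)$ for $x,y\in\close C$. By~\eqref{gauss}, $H_1$ is therefore bounded. We also recover the known bounds (see~\cite{Var99,DW19})
\begin{equation}\label{ubounds}
\delta(x)^p\leq u(x)\leq K_0|x|^{p-1}\delta(x).
\end{equation}
The first holds because $x-\delta(x)e\in\close C$ for $x\in\close C$. The second follows from~\eqref{surv} for $|x|=1$, since a supporting half-space gives $h(x,1)\leq\delta(x)$.

Suppose that $C$ is round, and take the ball $U$ of radius $R=\rho_0|x|$. At its center $u\geq R^p$, so Harnack's inequality in $U$ gives $u(x)\gtrsim R^{p-1}\min(\delta(x),R)$. Hence
\begin{equation}\label{uround}
u(x)\asymp|x|^{p-1}\delta(x)\quad\text{and}\quad\Phi(x)\lesssim|x|^{1-p}\qquad\text{if $C$ is round.}
\end{equation}

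The law $M$ of the meander (see~\cite{Shi85,Gar09}) is characterized by the identities
\begin{equation}\label{defM}
M\big(F(X_{t+\cdot})\big)=\kappa^{-1}\int H_t(0,y)u(y)\,W^y(F;\tau>1-t)\,dy,
\end{equation}
for $0<t\leq1$ and bounded continuous functionals $F$ of a path on $[0,1-t]$. Its existence in an arbitrary convex cone also follows from the proofs below, applied to Gaussian steps. The law of $X_1$ under $M$ is
$$\nu(dy)=\kappa^{-1}H_1(0,y)u(y)\,dy.$$

\subsection{More on the killed random walk}
We shall use the following consequence of Donsker's theorem (see~\cite[Theorem~2.3]{Gar11}).
\begin{enumerate}
\item[(D)] If $x_n\to x\in\open C$ and $k_n/n\to t>0$, then the law of the rescaled walk started at $\sqrt n\,x_n$, restricted to $\{T>k_n\}$, converges weakly to $W^x$ restricted to $\{\tau>t\}$.
\end{enumerate}
As $\xi$ is centered and non-degenerate, compactness of the sphere gives $c_1>0$ such that
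\begin{equation}\label{ell}
\PP\big(\langle\xi,v\rangle>c_1,\ |\xi|<1/c_1\big)\geq c_1\quad\text{for all unit vectors }v.
\end{equation}
For a set $U$, let $T_U=\inf\{k\geq1:S_k\notin U\}$. The next lemma is a classical gambler's ruin bound. We include a proof because we need it uniformly in the direction.

\begin{lemm}\label{half}
There is $K_1\geq1$ such that, for every convex set $U\neq\RR^d$ with non-empty interior, every $x\in\close U$ and $m\geq1$,
$$\EE^x(T_U\wedge m)\leq K_1\big(1+\dist(x,\partial U)\big)\sqrt m.$$
\end{lemm}

\begin{proof}
Let $y=\dist(x,\partial U)$, let $v$ be an outer unit normal at a boundary point nearest to $x$, and let $Z_k=\max_{0\leq i\leq k}\langle S_i-x,v\rangle$. Then $\{T_U>k\}\subset\{Z_k\leq y\}$, and $Z_{k+1}$ has the law of $(Z_k+\langle\xi,v\rangle)^+$ with $\xi$ independent of $Z_k$. The function $f(z)=((z^+)^2+(1+y)^2)^{1/2}$ is convex and $C^1$, and $f''\geq c/(1+y)$ on $(0,1+y)$. Since $\xi$ is centered and satisfies~\eqref{ell},
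$$\EE f(z+\langle\xi,v\rangle)-f(z)\geq\frac{c}{1+y}\mathbf 1_{\{z\leq y\}},\qquad z\geq0.$$
Therefore $\frac c{1+y}\sum_{k<m}\PP^x(Z_k\leq y)\leq\EE^xf(Z_m)-f(0)\leq\EE^xZ_m\leq2\sqrt m$.
\end{proof}

With $w_m(x)=\min\big(1,(1+\delta(x))/\sqrt m\big)$, the lemma gives
\begin{equation}\label{up}
m\,\PP^x(T>m)\leq\EE^x(T\wedge m)\leq K_1\,m\,w_m(x),\qquad x\in\close C.
\end{equation}
In a round cone this has the right order far from the vertex.

\begin{lemm}\label{round}
If $C$ is round, there is $K_2\geq3$ such that, for $m\geq1$ and $x\in\close C$ with $|x|\geq K_2\sqrt m$,
$$\PP^x\big(T>m,\ \min_{k\leq m}|S_k|\geq|x|/2\big)\gtrsim w_m(x).$$
Consequently, if $s\geq K_2\sqrt m$ and $\sigma(s)=\inf\{k\geq0:|S_k|>s\}$, then
\begin{equation}\label{entr}
\EE\big(w_m(S_{\sigma(s)});\ \sigma(s)\leq m,\ \sigma(s)<T\big)\lesssim\PP(T>m,\ |S_m|\geq s/2)\leq a_m.
\end{equation}
\end{lemm}

\begin{proof}
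Let $R=A\sqrt m$ and $K_2=A/\rho_0$, with $A\geq1$ to be chosen large. Take the ball $U$ given by roundness. Let $o$ be its center and $y=\min(\delta(x),R)$. Note that $|z|\geq|x|/2$ on $U$.

By the central limit theorem, the walk leaves $U$ within $R^2$ steps with probability at least $c$, wherever it starts. So $\EE^zT_U\leq KR^2$ for $z\in\close U$. Wald's identity gives $d\,\EE^zT_U\geq R^2-|z-o|^2$, and in particular $d\,\EE^xT_U\geq Ry$. If $y\leq1$, then by~\eqref{ell} the first step from $x$ leads, with probability at least $c_1$, to a point $z$ with $|z-o|^2\leq R^2-c_1R$. Thus $\EE^xT_U\geq cR(1+y)$ in all cases. By Lemma~\ref{half} and the Markov property at time $m$,
$$cR(1+y)\leq\EE^xT_U\leq K_1(1+y)\sqrt m+KR^2\,\PP^x(T_U>m),$$
where the constants do not depend on $A$. For $A$ large this gives $\PP^x(T_U>m)\gtrsim(1+y)/R\gtrsim w_m(x)$. Inequality~\eqref{entr} follows from the strong Markov property at $\sigma(s)$.
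\end{proof}

\subsection{A one-step estimate}
We shall correct $u$ so as to obtain submartingales and supermartingales. This method goes back to McConnell~\cite{McC84} and Varopoulos~\cite{Var99}, and the Taylor expansion below is of the kind used in~\cite{DW19,DW24}. We discard the long steps, so that two moments suffice. Put
$$\A f(x)=\EE\big(f(x+\xi);|\xi|\leq|x|/2\big)-f(x),\qquad\gamma(t)=\EE\big(|\xi|^2\min(1,|\xi|/t)\big).$$
The function $\gamma$ decreases to $0$.

A positive $C^3$ function $\psi$ on $(0,\infty)$ is called \emph{$J$-tame at $s$} if $|t^j\psi^{(j)}(t)|\leq J\psi(t)$ for $j=1,2,3$ and $t\in[s/2,3s/2]$. We identify $\psi$ with the radial function $\psi(|\cdot|)$, and write
$$\D\psi(s)=\psi''(s)+(2p+d-1)\psi'(s)/s.$$
When a point $x$ is understood, we abbreviate
$$s=|x|,\qquad\delta=\delta(x),\qquad\zeta=\delta/s\leq1.$$

\begin{lemm}\label{step}
Given $J\geq1$ and $b\in(0,1)$, there are $K'$ and $\delta_0\geq1$ such that, if $\delta\geq\delta_0$ and $\psi$ is $J$-tame at $s$, then
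\begin{align}
\Big|\A(\psi u)(x)-\tfrac12u(x)\D\psi(s)\Big|&\leq K'\psi(s)s^{p-2}\,\gamma(\delta)/\zeta,\label{step1}\\
\A(\psi\delta^b)(x)&\leq\psi(s)s^{b-2}\Big(K'-\tfrac14b(1-b)\zeta^{b-2}\Big).\label{step2}
\end{align}
\end{lemm}

\begin{proof}
Constants may depend on $J$ and $b$ here. Suppose that the derivatives of order $j$ of a function $f$ are bounded by $N\delta^{-j}$, for $0\leq j\leq3$, on the ball of center $x$ and radius $\delta/2$. Let $P$ be its Taylor polynomial of degree two at $x$. For all $y\in\RR^d$,
$$\big|f(x+y)\mathbf 1_{\{|y|\leq\delta/2\}}-P(y)\big|\lesssim N\delta^{-2}|y|^2\min(1,|y|/\delta).$$
Since $\EE P(\xi)=f(x)+\frac12\Delta f(x)$, we get
\begin{equation}\label{taylor}
\Big|\EE\big(f(x+\xi);|\xi|\leq\delta/2\big)-f(x)-\tfrac12\Delta f(x)\Big|\lesssim N\gamma(\delta)\delta^{-2}.
\end{equation}
Also, if $g$ is homogeneous of degree $a$, then
$$\Delta(\psi g)=\psi\Delta g+g\,\big(\psi''+(2a+d-1)\psi'/s\big).$$

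Take $f=\psi u$, so that $\Delta f=u\D\psi$. By~\eqref{ubounds} and the interior estimates for harmonic functions, we may take $N=K\psi(s)s^{p-1}\delta$. For $\delta/2<|y|\leq s/2$,
$$0\leq f(x+y)\lesssim\psi(s)s^{p-1}(\delta+|y|)\lesssim N|y|^2\delta^{-2},$$
so these steps also contribute $O(N\gamma(\delta)\delta^{-2})$. This proves~\eqref{step1}.

A supporting hyperplane at a boundary point nearest to $x$ gives a linear form $l$ of norm one with $l(x)=\delta(x)$ and $l\geq\delta(\cdot)$ on $C$. Apply~\eqref{taylor} to the majorant $f=\psi l^b$, with $N=K\psi(s)\delta^b$. Here
$$\Delta f(x)\leq\psi(s)\delta^b\big(Ks^{-2}-b(1-b)\delta^{-2}\big).$$
For $\delta/2<|y|\leq s/2$ we have again $(\psi\delta^b)(x+y)\lesssim N|y|^2\delta^{-2}$. The total error is at most $K\psi(s)\delta^{b-2}\gamma(\delta)$, and~\eqref{step2} follows once $K\gamma(\delta_0)\leq b(1-b)/4$.
\end{proof}

\section{Proofs of results}\label{proofs}

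The main step, in Section~\ref{tails}, is a lower bound on $a_n/a_m$ which holds for every walk with finite variance. Together with Shimura's argument, it reduces the invariance principle to a bound on the beginning of the path (Section~\ref{approach}). Section~\ref{tight} derives this bound from (c) or (d) in round cones. Section~\ref{upper} gives the upper estimates needed for the converse statements.

\subsection{Tails of the exit time}\label{tails}
We replace $\gamma$ by the smooth function
$$\epsilon(t)=t^{-1/2}+\EE\big(|\xi|^{5/2}(|\xi|+t)^{-1/2}\big).$$
It decreases to $0$, the function $t^{1/2}\epsilon(t)$ is non-decreasing, and $|t^j\epsilon^{(j)}|\leq2\epsilon$ for $j\leq3$. Moreover
\begin{equation}\label{eps}
\gamma(t)\leq2\epsilon(t)\lesssim t^{-1/4}+\omega(\sqrt t),\qquad t\geq1.
\end{equation}

\begin{lemm}\label{lower}
There are $A_*>0$ and $r_1\geq1$ such that, with
$$\Lambda(r)=r^p\exp\Big(A_*\int_1^r\epsilon(t)\frac{dt}t\Big),$$
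we have $\PP^x(T>R^2)\gtrsim\Lambda(r)/\Lambda(R)$ whenever $r_1\leq r\leq R$ and $\delta(x)>r$.
\end{lemm}

\begin{proof}
It is enough to consider the walk started at $re$. Let $A,B\geq2$ be constants, chosen below, and take $r_0\geq1$ with $A\epsilon(r_0/2)\leq1/(2B)$. For $R\geq r_0$, put
$$\chi(t)=A\epsilon(t)+\frac t{3BR},\qquad\phi(t)=\exp\Big(B\int_1^t\chi(z)\frac{dz}z\Big),$$
$$v(x)=\phi(s)\Big(u(x)-\chi(s)s^{p-1/2}\delta^{1/2}\Big).$$
On $[r_0/2,3R/2]$ we have $B\chi\leq1$ and $|t^j\chi^{(j)}|\leq2\chi$. Hence $\phi(t)$ and $\phi(t)\chi(t)t^{p-1/2}$ are $J$-tame at each $s\in[r_0,R]$, with $J$ depending only on $p$. Let $K'$ and $\delta_0$ be given by Lemma~\ref{step} for this $J$ and $b=1/2$. They do not depend on $A$, $B$ or $R$. Now choose $A\geq\max(64K',K_0\sqrt{\delta_0})$, and $B$ so large that
\begin{equation}\label{choiceB}
\tfrac B2z^p+\tfrac1{32}z^{-3/2}\geq K'\quad\text{for all }z\in(0,1].
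\end{equation}

We claim that $\A v(x)\geq0$ if $r_0\leq s\leq R$ and $v(x)>0$. By~\eqref{ubounds},
\begin{equation}\label{pos}
v(x)>0\quad\text{implies}\quad\zeta>(\chi(s)/K_0)^2.
\end{equation}
As $\chi(s)\geq As^{-1/2}$, this gives $\delta\geq\delta_0$, so Lemma~\ref{step} applies. Since $s\chi'\geq-\chi/2$,
$$\D\phi=\phi s^{-2}\big(B^2\chi^2+Bs\chi'+(2p+d-2)B\chi\big)\geq B\chi\phi s^{-2}.$$
Furthermore $u(x)\geq\zeta^ps^p$, and
$$\gamma(\delta)\leq2\epsilon(\delta)\leq2\zeta^{-1/2}\epsilon(s)\leq2\zeta^{-1/2}\chi(s)/A.$$
Therefore~\eqref{step1} and~\eqref{step2} give
$$\A v(x)\geq\phi(s)\chi(s)s^{p-2}\Big(\frac B2\zeta^p-\frac{2K'}A\zeta^{-3/2}+\frac1{16}\zeta^{-3/2}-K'\Big),$$
which is non-negative by~\eqref{choiceB}.

Let $r_0\leq r\leq R$, and let $\sigma$ be the first time at which $|S_k|\notin[r_0,R]$ or $v(S_k)\leq0$. It is almost surely finite. By the claim,
$$v(S_{k\wedge\sigma})\,\mathbf 1\{|\xi_i|\leq|S_{i-1}|/2\text{ for all }i\leq k\wedge\sigma\}$$
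is a bounded submartingale. It starts from $v(re)\geq\phi(r)r^p/2$, because $\chi(r)\leq1/2$. Let $E=\{|S_\sigma|>R,\ v(S_\sigma)>0\}$. Since $\phi$ is increasing and $v(x)\leq K_0\phi(s)s^p$, optional stopping yields
$$\tfrac12\phi(r)r^p\leq K_0\phi(r)r_0^p+K_0\phi(3R/2)(3R/2)^p\,\PP^{re}(E).$$
Take $A_*=AB$ and $r_1\geq r_0$ with $r_1^p\geq4K_0r_0^p$. For $r\geq r_1$ we obtain $\PP^{re}(E)\gtrsim\Lambda(r)/\Lambda(R)$.

On $E$ the function $v$ is positive along the path up to time $\sigma$, so $T>\sigma$. Also $\chi(|S_\sigma|)\geq1/(3B)$, so $\delta(S_\sigma)>cR$ by~\eqref{pos}. By Donsker's theorem, if $r_1$ is large enough, the walk then stays within distance $cR$ of $S_\sigma$ for $R^2$ more steps with probability bounded below.
\end{proof}

Put $\lambda_n=\Lambda(\sqrt n)$. This sequence is increasing, and there is a constant $K_3$ such that $\lambda_m\leq K_3\lambda_{[m/2]}$ for all $m\geq2$.

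\begin{prop}\label{compare}
For $1\leq m\leq n$ we have $1\lesssim\lambda_ma_m\lesssim\lambda_na_n$.
\end{prop}

\begin{proof}
The first inequality follows from~\eqref{access} and Lemma~\ref{lower}. Let $\theta=1/(4K_1K_3)$, take $k_0$ with $\theta\sqrt{k_0}\geq r_1$, and put $g_k=\PP(T>k,\ \delta(S_k)>\theta\sqrt k)$. Let $k_0\leq k\leq n$. By the Markov property at time $k$, inequality~\eqref{up} and Lemma~\ref{lower} give respectively
$$a_{2k}\leq g_k+2K_1\theta a_k,\qquad a_n\gtrsim g_k\,\frac{\Lambda(\theta\sqrt k)}{\lambda_n}\gtrsim g_k\frac{\lambda_k}{\lambda_n}.$$
Hence, for $2k_0\leq m\leq n$ and $k=[m/2]$,
$$\lambda_ma_m\leq K_3\lambda_ka_{2k}\leq K\lambda_na_n+\tfrac12\lambda_ka_k.$$
It follows that $\max_{m\leq n}\lambda_ma_m\leq2\lambda_{2k_0}+2K\lambda_na_n\lesssim\lambda_na_n$.
\end{proof}

Since $\epsilon(t)\to0$, the proposition shows that for each $\alpha>p/2$,
\begin{equation}\label{potter}
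a_m\leq K_\alpha\Big(\frac n{m+1}\Big)^\alpha a_n,\qquad0\leq m\leq n,\ n\geq 1.
\end{equation}
In particular $(a_n)$ is dominatedly varying. If $\xi$ has a moment of some order greater than $2$, then $\int_1^\infty\epsilon(t)dt/t<\infty$ by~\eqref{eps}, and so
\begin{equation}\label{pure}
\Lambda(r)\asymp r^p,\qquad1\lesssim m^{p/2}a_m\lesssim n^{p/2}a_n\qquad(r\geq1,\ 1\leq m\leq n).
\end{equation}

\subsection{Shimura's approach}\label{approach}
The identification of limit points in the next proof is due to Shimura~\cite{Shi91}. The use of dominated variation to keep them off the boundary is due to Garbit~\cite[Lemma~3.3]{Gar11}, and the proof of (c) follows~\cite[Proposition~2.1]{Gar11}. Let $\nu_n$ be the law of $S_n/\sqrt n$ given $T>n$.

\begin{prop}\label{ident}
Every limit point of $(Q_n)$ is equal to $M$. The sequence $(Q_n)$ is tight provided that
\begin{equation}\label{start}
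\lim_{t\to0}\limsup_{n\to\infty}\PP\big(S^*_{[nt]}>\eta\sqrt n\mid T>n\big)=0\quad\text{for all }\eta>0.
\end{equation}
Finally, {\rm(a)} implies {\rm(c)} and {\rm(d)}.
\end{prop}

\begin{proof}
Let $Q$ be a limit point and $0<s<1$. By~\eqref{up},
$$\PP\big(\delta(S_{[ns]})\leq\theta\sqrt n,\ T>n\big)\leq K_1a_{[ns]}\frac{1+\theta\sqrt n}{\sqrt{n-[ns]}}.$$
Divide by $a_n$, use~\eqref{potter}, and let $n\to\infty$ and then $\theta\to0$. This gives $Q(X_s\in\open C)=1$. Let $s<t\leq1$ and let $F$ be as in~\eqref{defM}. The Markov property at time $[ns]$, (D) and~\eqref{surv} show that $Q(F(X_{t+\cdot}))=Q(\Psi_s(X_s))$, where
\begin{align*}
\Psi_s(x)&=W^x\big(F(X_{t-s+\cdot})\mid\tau>1-s\big)\\
&=\frac{(1-s)^{p/2}}{\Phi(x/\sqrt{1-s})}\int H_{t-s}(x,y)u(y)W^y(F;\tau>1-t)\,dy.
\end{align*}
We have $|\Psi_s|\leq\sup|F|$, and $X_s\to0$ as $s\to0$, $Q$-almost surely. By~\eqref{gauss} and dominated convergence, $Q$ satisfies~\eqref{defM}.

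Let $m=[nt]$. The modulus of continuity of the rescaled path is at most $2S_m^*/\sqrt n$ plus its modulus on $[m/n,1]$. An event $E$ concerning the latter is independent of $\{T>m\}$, so $\PP(E\mid T>n)\leq\PP(E)a_m/a_n$. For fixed $t$ the ratio $a_m/a_n$ is bounded. Tightness therefore follows from~\eqref{start} and the tightness of the unconditioned walk.

Assume (a). Then (d) is a consequence of tightness in $\C_1$. For $t>1$, the convergence $\nu_n\Rightarrow\nu$ and (D) give
$$\frac{a_{[nt]}}{a_n}\to\int h(y,t-1)\,\nu(dy)=\lim_{x\to0}\frac{h(x,t)}{\kappa u(x)}=t^{-p/2}.$$
As $(a_n)$ is monotone, this is (c).
\end{proof}

\subsection{Tightness in round cones}\label{tight}

\begin{lemm}\label{dtob}
If $C$ is round, then {\rm(d)} implies~\eqref{start}.
\end{lemm}

\begin{proof}
Let $\theta\in(0,1)$ and $k=[\theta^2n]$. By (d), \eqref{potter} and the finiteness of the variance,
$$\PP(T>n,\ \xi_n^*>\theta\sqrt n)\leq b_k+a_k\,n\,\PP(|\xi|>\theta\sqrt n)=o(a_n).$$
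Fix an integer $N>p$, and let $\rho=\eta\sqrt n/(2N+2)$ and $m=[nt]$. By the last display we may restrict attention to the event $\xi_n^*\leq\rho$. Take $t$ small and $n$ large, so that $\rho\geq\max(K_2\sqrt m,|x_0|)$. Define $\sigma_0=\sigma(\rho)$ and
$$\sigma_{j+1}=\inf\{k>\sigma_j:|S_k-S_{\sigma_j}|>\rho\}.$$
If $\xi_n^*\leq\rho$, then $|S_k|\leq(2j+2)\rho$ for $k\leq\sigma_j\wedge n$. So $S_m^*>\eta\sqrt n$ forces $\sigma_N\leq m$.

By Doob's inequality and~\eqref{up}, the walk started at $x\in\close C$ moves farther than $\rho$ by time $T\wedge m$ with probability at most
$$d\,\EE^x(T\wedge m)/\rho^2\lesssim w_m(x)\,m/\rho^2.$$
Use this bound at time $\sigma_0$, and the bound $dm/\rho^2$ at times $\sigma_1,\ldots,\sigma_{N-1}$. By~\eqref{entr}, and~\eqref{potter} with $\alpha=p$,
$$\PP(\sigma_N\leq m<T)\lesssim a_m(m/\rho^2)^N\leq K_\eta\,t^{N-p}a_n.$$
This proves~\eqref{start}.
\end{proof}

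\begin{lemm}\label{ctob}
If $C$ is round and $p>1$, then {\rm(c)} implies~\eqref{start}.
\end{lemm}

\begin{proof}
We first show that $(\nu_n)$ is asymptotically tight in $\open C$. Let $m=[\theta n]$. By~\eqref{up},
$$\frac{a_{n+m}}{a_n}\leq1-\nu_n(\delta\leq\theta)+K_1\frac{1+\theta\sqrt n}{\sqrt m}.$$
So $\limsup_n\nu_n(\delta\leq\theta)\leq1-(1+\theta)^{-p/2}+K_1\sqrt\theta$, which tends to $0$ with $\theta$.

Next let $Y=\{\theta e+z:z\in\close C,\ |z|=R\}$, a compact subset of $\open C$. If $\delta(x)>\theta$ and $|x|>R+\theta$, then $x-y\in\open C$ for some $y\in Y$: take $z$ proportional to $x-\theta e$. By monotonicity and (D), for $t>1$,
$$t^{-p/2}=\lim_n\frac{a_{[nt]}}{a_n}\geq\limsup_n\nu_n\big(\delta(x)>\theta,\ |x|>R+\theta\big)\,\inf_{y\in Y}h(y,t-1).$$
Letting $t\to\infty$ in~\eqref{surv}, we see that this upper limit is at most $1/(\kappa\inf_Yu)$. By~\eqref{uround} this bound tends to $0$ as $R\to\infty$, which proves the tightness.

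We now show that $\nu_n\Rightarrow\nu$. From any subsequence we can extract another one along which, for every rational $t>0$, the measures $\PP(S_{[nt]}/\sqrt n\in\cdot\,,\ T>[nt])/a_n$ converge weakly to a measure $\mu_t$ on $\open C$ of mass $t^{-p/2}$. Put $\tilde\mu_s(dx)=\kappa u(x)\mu_s(dx)$. By (D), for rational $s<t$,
\begin{equation}\label{entrance}
\mu_t(dy)=\kappa^{-1}u(y)\Big(\int H_{t-s}(x,y)\,\tilde\mu_s(dx)\Big)dy.
\end{equation}
Taking total masses gives
\begin{equation}\label{mass}
\int\Phi(x/\sqrt{t-s})\,\tilde\mu_s(dx)=\kappa(1-s/t)^{p/2}.
\end{equation}
Letting $t\to\infty$, Fatou's lemma shows that $\tilde\mu_s$ has mass at most $1$. Let $\tilde\mu$ be a vague limit point on $\close C$ of $\tilde\mu_s$ as $s\to0$. The function $\Phi$ is continuous and, by~\eqref{uround}, vanishes at infinity. Hence~\eqref{mass} gives $\int\Phi(x/\sqrt t)\tilde\mu(dx)=\kappa$ for every rational $t>0$. Letting $t\to0$, we find $\tilde\mu(\{0\})=1$. Thus $\tilde\mu_s$ converges weakly to the unit mass at $0$. As $H_1$ is bounded and continuous, \eqref{entrance} yields $\mu_1=\nu$. So $\nu_n\Rightarrow\nu$.

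Finally let $m=[nt]$ with $t\leq\min(1/2,\eta^2/K_2^2)$, and let $\sigma=\sigma(\eta\sqrt n)$. By~\eqref{up} and~\eqref{entr},
\begin{align*}
\PP(S_m^*>\eta\sqrt n,\ T>n)&\leq K_1\EE\big(w_m(S_\sigma);\ \sigma\leq m,\ \sigma<T\big)\\
&\lesssim\PP\big(T>m,\ |S_m|\geq\eta\sqrt n/2\big).
\end{align*}
The upper limit in~\eqref{start} is therefore at most $Kt^{-p/2}\nu\big(|y|\geq\eta/(2\sqrt t)\big)$. This tends to $0$ with $t$ because $\nu$ has Gaussian tails.
\end{proof}

\subsection{Upper bounds}\label{upper}
The first part of the next proposition is essentially due to McConnell~\cite{McC84}.

\begin{prop}\label{upperprop}
\begin{enumerate}
\item[(i)] If $p>2$, then $\EE T<\infty$.
\item[(ii)] Suppose that $p>2$ and that $\EE|\xi|^q<\infty$ for some $q>2$ with $q\geq p-1$. If $Q_n\Rightarrow M$, then $a_n\lesssim n^{-p/2}L(\sqrt n)$.
\item[(iii)] Suppose that $p=2$ and $\omega(r)=O(1/\log r)$. If $Q_n\Rightarrow M$, then $a_n\,n\log n\lesssim\sum_{i<n}a_i$.
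\end{enumerate}
\end{prop}

\begin{proof}
Suppose that a function $V\geq0$ and numbers $r\in[1,\infty]$, $\Gamma\in\RR$ and $\delta_1$ satisfy
\begin{equation}\label{drift}
\EE\big(V(x+\xi);|\xi|\leq r\big)\leq V(x)+\Gamma\quad\text{whenever }\delta(x)\geq\delta_1.
\end{equation}
Fix $z$ with $\delta(z)\geq\delta_1$. Then $\delta(z+S_i)\geq\delta_1$ for $i<T$, and induction on $n$ gives
\begin{equation}\label{iter}
\EE\big(V(z+S_n);T>n,\ \xi_n^*\leq r\big)\leq V(z+x_0)+\Gamma\sum_{i<n}\PP(T>i,\ \xi_i^*\leq r).
\end{equation}
To check~\eqref{drift}, it is enough to bound $\A V(x)+\EE(V(x+\xi);s/2<|\xi|\leq r)$ by $\Gamma$. The functions $V$ below vanish outside $\open C$. We shall use that $\D(s^a)=a(a+2p+d-2)s^{a-2}$, and that $Q_n\Rightarrow M$ implies, for large $n$,
\begin{equation}\label{bulk}
\PP\big(T>n,\ \xi_n^*\leq\sqrt n,\ \delta(S_n)>\sqrt n\big)\gtrsim a_n.
\end{equation}

(i) Let $V=Bs^{2-p}u+s^{3/2}\delta^{1/2}$. By Lemma~\ref{step} and~\eqref{ubounds},
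$$\A V(x)\leq-cB\zeta^p+K'B\gamma(\delta)/\zeta-\tfrac1{16}\zeta^{-3/2}+K'.$$
Choose $B$ so that $cB\zeta^p+\frac1{32}\zeta^{-3/2}\geq K'+2$ for all $\zeta\in(0,1]$. Then $\A V(x)\leq-2$ for large $\delta$. The steps longer than $s/2$ contribute $O(\omega(s/2))$, which tends to $0$. So~\eqref{drift} holds with $r=\infty$ and $\Gamma=-1$, and~\eqref{iter} gives $\EE T\leq V(z+x_0)$.

(ii) Fix $0<\alpha<\min(1,q-2)$, so that $\delta^\alpha\gamma(\delta)\to0$ as $\delta\to\infty$. Let
$$V=u+Bs^{-\alpha}u+s^{p-1}\delta^{1-\alpha}.$$
Lemma~\ref{step}, applied to each of the three terms, gives
$$\A V(x)\leq s^{p-2-\alpha}\Big(-cB\zeta^p+\big(K'(1+B)\delta^\alpha\gamma(\delta)-c\big)\zeta^{-1-\alpha}+K'\Big).$$
Choosing first $B$ and then $\delta_1$ large, as in (i), we get $\A V(x)\leq-s^{p-2-\alpha}$ for $\delta\geq\delta_1$. For $|y|>s/2$, \eqref{ubounds} gives $V(x+y)\lesssim|y|^{p-1}(\delta(y)+s)$. Since $q\geq p-1$,
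$$\EE\big(V(x+\xi);s/2<|\xi|\leq r\big)\lesssim L(r)+s^{p-q}.$$
As $p-q<p-2-\alpha$, after increasing $\delta_1$ we have~\eqref{drift} for every finite $r$, with $\Gamma=KL(r)$. Take $r=\sqrt n$. Since $V\geq\delta^p$, \eqref{iter} and~\eqref{bulk} give $n^{p/2}a_n\lesssim1+L(\sqrt n)\,\EE T$, and we conclude by (i).

(iii) Let $V=\psi u+As^{3/2}\delta^{1/2}$, with $\psi(s)=\log(2+s/\sqrt r)$. The function $\psi$ is $3$-tame everywhere and $u\D\psi\leq K$, for all $r\geq1$. By~\eqref{eps},
$$\psi(s)\gamma(\delta)\lesssim\frac{\log(2+s)}{\log(2+\delta)}\lesssim\zeta^{-1/2}.$$
Hence, for $A$ large and $\delta\geq\delta_0$,
$$\A V(x)\leq K+(K-A/16)\zeta^{-3/2}+AK'\leq K+AK'.$$
The steps with $s/2<|\xi|\leq r$ contribute at most a constant times
$$\EE\big(|\xi|^2\log(2+3|\xi|/\sqrt r);|\xi|\leq r\big)\leq d\log5+\omega(\sqrt r)\log(2+3\sqrt r)\lesssim1.$$
So~\eqref{drift} holds with $\Gamma$ and $\delta_1$ independent of $r$, and $V(z+x_0)$ is bounded in $r$. For $r=\sqrt n$ we have $V\gtrsim n\log n$ on $\{\delta>\sqrt n\}$. Now apply~\eqref{iter} and~\eqref{bulk}.
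\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{ident} it suffices to prove~\eqref{start}. We use the Burkholder--Rosenthal inequality~\cite[Theorem~21.1]{Bur73}: if $(N_j)$ is a martingale started at $0$, with predictable quadratic variation $\langle N\rangle$, and $q\geq2$, then
$$\EE\max_{j\leq m}|N_j|^q\leq K_q\Big(\EE\langle N\rangle_m^{q/2}+\sum_{j\leq m}\EE|N_j-N_{j-1}|^q\Big).$$
Take $q=p+2$, $m=[nt]$ and a fixed $k\geq0$. Put
$$\hat\xi_i=\xi_i\mathbf 1_{\{|\xi_i|\leq\sqrt n\}},\qquad\pi_n=\EE\min(1,|\xi|/\sqrt n)^q,$$
$$N_j=\sum_{k<i\leq j}(\hat\xi_i-\EE\hat\xi_i)\mathbf 1_{\{T\geq i\}}.$$
We have $n|\EE\hat\xi_1|\leq\sqrt n\,\omega(\sqrt n)=o(\sqrt n)$. The probability that $\hat\xi_i\neq\xi_i$ for some $k<i\leq m\wedge T$ is at most $\pi_n\sum_{k\leq i<n}a_i$. Also
$$\sum_{j\leq m}\EE|N_j-N_{j-1}|^q\lesssim n^{q/2}\pi_n\sum_{k\leq i<n}a_i.$$
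Finally $\langle N\rangle_m\leq d\,(T\wedge m)$, and~\eqref{potter} with $\alpha=(p+1)/2$ gives
$$\EE(T\wedge m)^{q/2}\lesssim\sum_{i=1}^mi^{p/2}a_{i-1}\lesssim n^{q/2}\sqrt t\,a_n.$$
By Markov's inequality, for $n$ large,
\begin{equation}\label{maximal}
\PP\Big(\max_{k\leq i\leq m}|S_i-S_k|>\frac\eta2\sqrt n\ \Big|\ T>n\Big)\leq K_\eta\Big(\sqrt t+\frac{\pi_n}{a_n}\sum_{k\leq i<n}a_i\Big),
\end{equation}
where $K_\eta$ does not depend on $k$ or $t$. Note that $n\pi_n\leq\gamma(\sqrt n)$, because $q\geq3$.

(i) If $p<2$, then~\eqref{potter} with $p/2<\alpha<1$ gives $\sum_{i<n}a_i\lesssim na_n$. As $n\pi_n\to0$, \eqref{maximal} with $k=0$ proves~\eqref{start}.

(ii) Here $\epsilon(r)=o(1/\log r)$ by~\eqref{eps}. So $n\pi_n=o(1/\log n)$, and Proposition~\ref{compare} gives
$$a_i\lesssim a_n\,\frac ni\Big(\frac{\log n}{\log i}\Big)^{1/2},\qquad2\leq i\leq n.$$
Hence $\sum_{i<n}a_i\lesssim a_n\,n\log n$, and we conclude again with $k=0$.

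(iii) Here $\pi_n\lesssim n^{-p/2}$ and~\eqref{pure} holds. For $k\geq1$ the right side of~\eqref{maximal} is thus at most $K_\eta(\sqrt t+k^{1-p/2})$. Since $k$ is arbitrary, it remains to show that, for fixed $k$ and $\eta$,
\begin{equation}\label{early}
\PP(S_k^*>\eta\sqrt n,\ T>n)=o(a_n).
\end{equation}
We have $\PP(S_k^*>\eta\sqrt n)=O(n^{-p/2})$, which settles the case $n^{p/2}a_n\to\infty$. Otherwise $n^{p/2}a_n$ is bounded, by~\eqref{pure}. Lemma~\ref{lower} gives
$$n^{p/2}a_n\gtrsim\EE\big(\delta(S_k)^p;\ T>k,\ 2r_1\leq\delta(S_k)\leq\sqrt n\big),$$
so $\EE(\delta(S_k)^p;T>k)<\infty$. Hence $\PP(T>k,\ \delta(S_k)>\theta\sqrt n)=o(n^{-p/2})$ for each $\theta>0$. On the other hand, by~\eqref{up}, for $n$ large,
$$\PP\big(S_k^*>\eta\sqrt n,\ \delta(S_k)\leq\theta\sqrt n,\ T>n\big)\leq2K_1\theta\,\PP(S_k^*>\eta\sqrt n).$$
As $\theta$ is arbitrary and $a_n\gtrsim n^{-p/2}$, this proves~\eqref{early}.
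\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Dominated variation follows from~\eqref{potter}. By Prokhorov's theorem and Proposition~\ref{ident}, (a) and (b) are equivalent and imply (c) and (d). Let $C$ be round. If $p<2$, all four statements hold by Theorem~\ref{thmA}. If $p\geq2$, each of (c) and (d) implies~\eqref{start}, hence (b), by Lemmas~\ref{ctob} and~\ref{dtob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Write $r=\sqrt n$, and note that~\eqref{pure} holds. We begin with a lower bound. Let $x\in\close C$ with $|x|$ large and $|x|\leq3r$, and put $m=[|x|^2/(2K_2^2)]\leq n$. By Lemma~\ref{round} and~\eqref{up}, for a small fixed $\theta$,
$$\PP^x\big(T>m,\ \delta(S_m)>\theta\sqrt m\big)\geq\PP^x(T>2m)-2K_1\theta\,\PP^x(T>m)\gtrsim w_m(x).$$
Lemma~\ref{lower} then gives
$$\PP^x(T>n)\gtrsim w_m(x)(m/n)^{p/2}\gtrsim r^{-p}|x|^{p-1}\delta(x).$$
Apply this to $x=x_0+\xi_1$ on the event $\xi_1\in\open C$, where $\delta(x)\geq\delta(\xi_1)$. We obtain a constant $r_2$ such that
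\begin{equation}\label{first}
\PP(T>n,\ |\xi_1|>s)\gtrsim r^{-p}\big(L(2r)-L(s)\big),\qquad r_2\leq s\leq r.
\end{equation}
Taking $s=r_2$ and recalling that $a_n\gtrsim r^{-p}$, we get
\begin{equation}\label{lowL}
a_n\gtrsim r^{-p}L(r).
\end{equation}

Suppose that $Q_n\Rightarrow M$. Then $a_n\asymp r^{-p}L(r)$, by~\eqref{lowL} and Proposition~\ref{upperprop}(ii). By (d) and~\eqref{first} with $s=r$, we have $L(2\sqrt n)-L(\sqrt n)=o(L(\sqrt n))$. Since $L$ is monotone, it is slowly varying.

Conversely, suppose that $L$ is slowly varying. We prove (d), starting from
$$b_n\leq\sum_{i\leq n}\PP(T>n,\ |\xi_i|>r).$$
The terms with $i>n/2$ add up to at most $a_{[n/2]}\,n\PP(|\xi|>r)=o(a_n)$. For $i\leq n/2$, use~\eqref{up} at time $i$ together with
$$r\,w_n(S_i)\leq\delta(\xi_i)+1+\min(|S_{i-1}|,r).$$
Since $\EE T<\infty$ by Proposition~\ref{upperprop}(i), this gives
\begin{equation}\label{bn}
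b_n\lesssim o(a_n)+\frac1r\,\EE\big(\delta(\xi);|\xi|>r\big)+\frac{\PP(|\xi|>r)}r\Big(1+\int_0^rG(s)\,ds\Big),
\end{equation}
where $G(s)=\sum_{i<n}\PP(T>i,\ |S_i|>s)$. By slow variation and~\eqref{lowL}, the second term is at most
$$\frac1r\sum_{j\geq0}(2^jr)^{1-p}\big(L(2^{j+1}r)-L(2^jr)\big)=o\big(r^{-p}L(r)\big)=o(a_n).$$

For the third term, we claim that $G(s)\lesssim a_nr^p(1+s)^{2-p}$ when $s\leq r$. If $s<K_2$, this follows from $G(s)\leq\EE T\lesssim a_nr^p$. Otherwise let $m=[s^2/K_2^2]$ and $\sigma=\sigma(s)$. By~\eqref{up} and~\eqref{entr}, the terms of $G(s)$ with $i<m$ add up to at most
$$\EE\big(\EE^{S_\sigma}(T\wedge m);\ \sigma\leq m,\ \sigma<T\big)\lesssim ma_m.$$
So $G(s)\lesssim ma_m+\sum_{m\leq i<n}a_i\lesssim a_nr^pm^{1-p/2}$ by~\eqref{pure}, as claimed. The third term of~\eqref{bn} is therefore at most a constant times
$$a_n\,r^{p-1}\,\PP(|\xi|>r)\int_0^r(1+s)^{2-p}ds.$$
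Since $\PP(|\xi|>r)=o(r^{-q})$, this is $o(a_nr^{p-1-q})$ if $p>3$, and $o(a_nr^{2-q}\log r)$ if $p\leq3$. In both cases it is $o(a_n)$. Thus (d) holds, and Theorem~\ref{thmB} gives $Q_n\Rightarrow M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
For $1\leq i\leq n$, consider the event that $T\geq i$, that $\delta(\xi_i)>\sqrt n$, and that $|S_k-S_i|\leq\sqrt n/2$ for $i\leq k\leq n$. On this event $T>n$, and $i$ is the last index up to $n$ of a step longer than $\sqrt n$. These events are thus disjoint, and Donsker's theorem gives, for large $n$,
\begin{equation}\label{jump}
b_n\gtrsim\PP\big(\delta(\xi)>\sqrt n\big)\sum_{i<n}a_i.
\end{equation}

Let $1\leq R_j\uparrow\infty$ and $\varpi_j>0$ satisfy $\sum_j\varpi_jR_j^2\leq1/4$. Give mass $\varpi_j$ to each of the points $\pm R_je$. Spread the remaining mass uniformly on a centered solid ellipsoid, chosen so that the covariance matrix is the identity. This law is symmetric and charges $\open C$. With $n_j=[(R_j\delta(e)/2)^2]$, inequality~\eqref{jump} gives
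$$b_{n_j}\gtrsim\varpi_j\sum_{i<n_j}a_i\geq\varpi_j.$$
If $(Q_n)$ is tight, then $Q_n\Rightarrow M$ and $b_n=o(a_n)$, by Theorem~\ref{thmB}. We choose $R_j$ and $\varpi_j$ so that this is contradictory.

If $p=2$, take $R_j=\exp(2^j)$ and $\varpi_j=2^{-j}R_j^{-2}$ for $j\geq3$. Then $\omega(r)\leq4/\log r$ for large $r$. Proposition~\ref{upperprop}(iii) gives
$$b_{n_j}\gtrsim\varpi_j\,n_j\log n_j\;a_{n_j}\gtrsim a_{n_j},$$
a contradiction.

If $p>2$, take $\varpi_j=2^jR_j^{-p}$. Choose $R_j\geq\exp(j^2)$ with $R_{j+1}\geq2R_j$, so large that $\sum_j\varpi_jR_j^2\leq1/4$ and $g\geq2^{j+3}$ on $[R_j,\infty)$. For $R_j\leq r<R_{j+1}$ and $j$ large,
$$\PP(|\xi|>r)\leq4\varpi_{j+1}\leq g(r)r^{-p}.$$
All moments of order less than $p$ are finite, and $L(R_j)\lesssim2^j$. Proposition~\ref{upperprop}(ii) gives $a_{n_j}\lesssim\varpi_j\lesssim b_{n_j}$, again a contradiction.
\end{proof}

\end{document}
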